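\documentclass[letterpaper, 11pt, reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage{enumitem}
\setlist[enumerate,1]{label={\upshape (\roman*)}}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\pal}{{\rm pal}}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Prb}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cT}{\mathcal T}
\newcommand{\sP}{\mathscr P}

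\begin{document}

\title[A short proof of the palette theorem]{A short proof of the palette theorem for $k$-uniform hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hypergraph, uniform Tur\'an density, palette, exchangeability}

\begin{abstract}
Extending a theorem of Lamaison, Lin, Sun, Wang and Zhou proved that palettes determine the $(k-2)$-uniform Tur\'an density of any family of $k$-graphs. We give a short, self-contained proof of their theorem, for all $k\ge3$ and all finite or infinite families. It uses no regularity, counting or removal lemma. The hypergraph regularity method is replaced by one conditional independence property of sampled hypergraphs, which takes a few lines to prove. The palette is then built one color at a time, using first moments and Ramsey's theorem.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{$k$-graph} $H$ is a set $V(H)$ of vertices together with a set $E(H)$ of $k$-element subsets of $V(H)$, its edges. Let $\cF$ be a possibly infinite family of finite $k$-graphs. We call $H$ \emph{$\cF$-free} if none of its subgraphs is isomorphic to a member of $\cF$. Tur\'an's problem asks how dense a large $\cF$-free $k$-graph can be. This paper concerns the version in which the edges must also be well distributed.

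\subsection{Tur\'an problems under uniform density}

Erd\H os and S\'os~\cite{ES} proposed to study $3$-graphs that are dense on every vertex set of linear size. Reiher, R\"odl and Schacht~\cite{RRS-Mantel} extended this condition to higher uniformities. For a $(k-2)$-graph $J$, write $\cK_k(J)$ for the set of $k$-subsets of $V(J)$ all of whose $(k-2)$-subsets are edges of $J$.

\begin{definition}\label{def:dense}
Let $k\ge3$. An $n$-vertex $k$-graph $H$ is \emph{$(d,\mu,k-2)$-dense} if every $(k-2)$-graph $J$ on $V(H)$ satisfies
\begin{equation}\label{eq:dense}
|\cK_k(J)\cap E(H)|-d\,|\cK_k(J)|\ge-\mu n^k.
\end{equation}
Call $d\in[0,1]$ \emph{feasible} for $\cF$ if, for each $\mu>0$, there are arbitrarily large $\cF$-free $(d,\mu,k-2)$-dense $k$-graphs. The \emph{$(k-2)$-uniform Tur\'an density} $\pi_{k-2}(\cF)$ is the supremum of the feasible values.
\end{definition}

When $k=3$, the sets $\cK_3(J)$ are just the sets $\binom U3$ with $U\subseteq V(H)$. Glebov, Kr\'al' and Volec~\cite{GKV} and Reiher, R\"odl and Schacht~\cite{RRS-K4} showed that the $3$-graph with four vertices and three edges has uniform Tur\'an density $1/4$. The survey~\cite{Reiher} describes the early development of the subject. The standard lower bounds generalize a construction of R\"odl~\cite{Rodl} and are encoded by palettes.

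\begin{definition}\label{def:palette}
A \emph{$k$-palette} $\sP=(\mathcal C,\cT)$ consists of a finite nonempty set $\mathcal C$ of colors and a set $\cT\subseteq\mathcal C^k$. Its \emph{density} is $d(\sP)=|\cT|/|\mathcal C|^k$. A $k$-graph $F$ is \emph{$\sP$-colorable} if one can order $V(F)$ linearly and choose $\varphi\colon\binom{V(F)}{k-1}\to\mathcal C$ so that each edge $e=\{v_1<\dots<v_k\}$ satisfies
\[
\bigl(\varphi(e\setminus\{v_1\}),\dots,\varphi(e\setminus\{v_k\})\bigr)\in\cT.
\]
We say that $\sP$ \emph{avoids} $\cF$ if no member of $\cF$ is $\sP$-colorable. The \emph{palette Tur\'an density} $\pi_k^{\pal}(\cF)$ is the supremum of $d(\sP)$ over the $k$-palettes that avoid $\cF$.
\end{definition}

Lamaison~\cite{Lamaison} proved that $\pi_1$ and $\pi_3^{\pal}$ agree on every single $3$-graph. Lin, Sun, Wang and Zhou~\cite{LSWZ} extended this to all uniformities and all families. Lamaison's theorem is used in both solutions of the tetrahedron problem of Erd\H os and S\'os~\cite{Bucic,KKLLSW}, and its extension underlies recent work on tight cycles~\cite{LSZ}.

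\subsection{Our results}

We give a new proof of the general theorem.

\begin{theorem}[Lin, Sun, Wang and Zhou {\cite[Theorem 1.4]{LSWZ}}]\label{thm:main}
For every $k\ge3$ and every family $\cF$ of $k$-graphs, $\pi_{k-2}(\cF)=\pi_k^{\pal}(\cF)$.
\end{theorem}

The inequality $\pi_{k-2}(\cF)\ge\pi_k^{\pal}(\cF)$ comes from a routine random construction. We obtain the other inequality in the following form, where $(s)_k=s(s-1)\cdots(s-k+1)$.

\begin{theorem}\label{thm:upper}
Let $s\ge k\ge3$, and let $d$ be feasible for a family $\cF$ of $k$-graphs. Then some $k$-palette $(\{1,\dots,s\},\cT)$ with $|\cT|\ge d\,(s)_k$ avoids $\cF$.
\end{theorem}

The proofs in~\cite{Lamaison,LSWZ}, which are the only earlier ones known to us, have two halves. The first half passes from uniformly dense hypergraphs to reduced hypergraphs. It is imported from~\cite{Reiher} and~\cite{LWZ}, respectively, and rests on the hypergraph regularity lemma and its companion embedding lemma. The second half shrinks the vertex classes of a reduced hypergraph to bounded size. It samples batches of vertices in rounds, and maintains a family of density invariants by means of Hoeffding's inequality and a Ramsey-type selection lemma. We keep this outline and simplify both halves.

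For the first half, we sample infinitely many vertices and pass to a limit. The role of the cell containing a $(k-1)$-set is played by its neighborhood in an infinite reference set. After conditioning on the links of smaller sets, these neighborhoods are exactly independent. This gives a reduced hypergraph directly, with no partition to construct or clean and no hierarchy of constants.

For the second half, we choose a single vertex from each class in each round, and count only tuples of distinct colors. The expected density of a constituent is then a \emph{sum} of $k$ functions, each depending on one new vertex. As a result, one invariant suffices and no concentration inequality is needed.

Several of the ideas are borrowed. Working in rounds, ignoring tuples that use a round twice, and the Ramsey argument on positions in the proof of Lemma~\ref{lem:selection} are due to Lamaison~\cite{Lamaison}, as is the final use of Ramsey's theorem to extract a palette. The pigeonhole step for infinite families is from~\cite{LSWZ}. Lemma~\ref{lem:independence} and its proof are a standard part of the theory of exchangeable arrays of Aldous~\cite{Aldous} and Hoover~\cite{Hoover}; see~\cite[Lemma 1.3 and Chapter 7]{Kallenberg} and~\cite{Austin}. We do not need their representation theorem. Tao~\cite{Tao} and Elek and Szegedy~\cite{ElekSzegedy} used infinite limits in place of regularity to prove the hypergraph removal lemma. In uniform Tur\'an problems, Li and Liu~\cite{LiLiu} have recently used spreadable random hypergraphs to study vanishing densities at intermediate levels.

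Apart from Ramsey's theorem and, for the easy inequality, the bounded differences inequality, we use only textbook measure theory. This includes Fubini's theorem, Kolmogorov's extension theorem, and the existence of regular conditional distributions for random $0/1$ sequences.

\subsection{Notation}

Throughout, $k\ge3$ is fixed. We write $\N=\{1,2,\dots\}$ and $[n]=\{1,\dots,n\}$, and take $\sup\emptyset=0$. For a $k$-set $Y$ of integers and $i\in[k]$, we denote by $Y_i$ the $(k-1)$-set obtained from $Y$ by \emph{deleting its $i$-th smallest element}. We often write $e\in H$ for $e\in E(H)$.

Ramsey's theorem~\cite{Ramsey} provides a number $R_\ell(n,r)$ such that every $r$-coloring of the $\ell$-subsets of a set of that size is constant on the $\ell$-subsets of some $n$-set. Its infinite form says that every finite coloring of $\binom{\N}{\ell}$ is constant on the $\ell$-subsets of some infinite set.

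\subsection{Organization}

Section~\ref{sec:palette} proves Theorems~\ref{thm:main} and~\ref{thm:upper}, assuming the reduction stated as Lemma~\ref{lem:reduction}. Section~\ref{sec:exchangeable} proves that reduction. Section~\ref{sec:remarks} contains some remarks.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{From $(k-2)$-uniform Tur\'an density to palette Tur\'an density}\label{sec:palette}

We first recall the well-known proof of the easy inequality; see, for example,~\cite{LWZ}. It uses the bounded differences inequality~\cite{McDiarmid}: if a function $f$ of at most $N$ independent variables changes by at most $c$ when one variable is changed, then $\Prb(f\le\E f-\lambda)\le\exp(-2\lambda^2/(Nc^2))$ for all $\lambda>0$.

\begin{lemma}\label{lem:lower}
If a $k$-palette $\sP=(\mathcal C,\cT)$ avoids $\cF$, then $d(\sP)$ is feasible for $\cF$.
\end{lemma}

\begin{proof}
Choose $\varphi\colon\binom{[n]}{k-1}\to\mathcal C$ uniformly at random, and let $H$ consist of the $k$-sets $Y\subseteq[n]$ with $(\varphi(Y_1),\dots,\varphi(Y_k))\in\cT$. All subgraphs of $H$ are $\sP$-colorable, so $H$ is $\cF$-free. Fix $\mu>0$. For a given $(k-2)$-graph $J$, the quantity $|\cK_k(J)\cap E(H)|$ has mean $d(\sP)|\cK_k(J)|$, and one value of $\varphi$ affects it by at most $n$. Hence~\eqref{eq:dense} with $d=d(\sP)$ fails with probability at most $\exp(-2\mu^2n^{k-1})$. There are at most $2^{n^{k-2}}$ choices of $J$, so for large $n$ some outcome satisfies~\eqref{eq:dense} for all of them.
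\end{proof}

\subsection{Measurable reduced $k$-graphs}

We use the reduced $k$-graphs of~\cite{RRS-Mantel}, with index set $\N$ and with probability spaces as vertex classes.

\begin{definition}\label{def:reduced}
A \emph{measurable reduced $k$-graph} $\cA$ consists of a probability space $(\Omega_S,\nu_S)$ for each $S\in\binom{\N}{k-1}$ and a measurable \emph{constituent} $\cA_Y\subseteq\Omega_{Y_1}\times\dots\times\Omega_{Y_k}$ for each $Y\in\binom{\N}{k}$. A point $x=(x_S)\in\prod_S\Omega_S$ determines a $k$-graph on $\N$, namely
\[
\cA(x)=\{Y:(x_{Y_1},\dots,x_{Y_k})\in\cA_Y\}.
\]
We call $\cA$ \emph{$d$-dense} if each constituent has product measure at least $d$. We say that $\cA$ \emph{avoids} $\cF$ if $\cA(x)$ is $\cF$-free for almost every $x$ with respect to $\prod_S\nu_S$.
\end{definition}

Theorem~\ref{thm:upper} follows from two lemmas, one for each half of the argument.

\begin{lemma}[Reduction lemma]\label{lem:reduction}
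If $d$ is feasible for $\cF$ and $\eps>0$, then some $(d-\eps)$-dense measurable reduced $k$-graph avoids $\cF$.
\end{lemma}

\begin{lemma}[Additive selection lemma]\label{lem:selection}
For all $m\ge k$ and $\eps>0$ there is $N\ge m$ with the following property. Let $I\subset\N$ have size $N$, and let $x_S$, $S\in\binom I{k-1}$, be independent random variables. For each $Y\in\binom Ik$, let
\[
f_Y=f_{Y,1}+\dots+f_{Y,k},
\]
where $f_{Y,i}$ is a measurable function of $x_{Y_i}$ with values in $[0,1]$. If $\E f_Y\ge\alpha$ for all $Y$, then there is $M\in\binom Im$ such that, with positive probability, $f_Y\ge\alpha-\eps$ for all $Y\in\binom Mk$.
\end{lemma}

Their proofs are given in Sections~\ref{sec:exchangeable} and~\ref{sec:selection}, respectively. We first deduce the theorems.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Choose $\eps>0$ so small that every integer that is at least $(d-(s+1)\eps)(s)_k$ is also at least $d\,(s)_k$. Let $\cA$ be given by Lemma~\ref{lem:reduction}, and let $x^1,\dots,x^s$ be independent samples from $\prod_S\nu_S$. We regard $x^c_S$ as the representative of color $c$ in the class $\Omega_S$.

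Let $D\subseteq[s]^k$ be the set of the $(s)_k$ tuples with distinct entries. For $Y\in\binom{\N}{k}$, put
\[
\cT_Y=\bigl\{(c_1,\dots,c_k)\in D:(x^{c_1}_{Y_1},\dots,x^{c_k}_{Y_k})\in\cA_Y\bigr\}.
\]
For $0\le r\le s$, define
\begin{equation}\label{eq:rho}
\rho^r_Y=\frac1{|D|}\sum_{\mathbf c\in D}\Prb(\mathbf c\in\cT_Y\mid x^1,\dots,x^r),
\end{equation}
where the conditional probability is obtained by integrating out $x^{r+1},\dots,x^s$. Thus $\rho^0_Y$ is the measure of $\cA_Y$, and $\rho_Y^s=|\cT_Y|/(s)_k$.

\begin{claim}\label{claim:rounds}
For all $0\le r\le s$ and $m\ge k$ there is an $m$-set $M\subset\N$ such that, with positive probability,
\begin{equation}\label{eq:invariant}
\rho^r_Y\ge d-(r+1)\eps\qquad\text{for all }Y\in\tbinom Mk.
\end{equation}
\end{claim}

\begin{proof}
We use induction on $r$. The case $r=0$ holds because $\cA$ is $(d-\eps)$-dense. Let $r\ge1$, and take $N$ from Lemma~\ref{lem:selection} for $m$ and $\eps$. By induction there is an $N$-set $I$ such that, with positive probability, $\rho_Y^{r-1}\ge d-r\eps$ for all $Y\in\binom Ik$. Fix any values of $x^1,\dots,x^{r-1}$ for which this happens.

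A tuple $\mathbf c\in D$ contains the color $r$ at most once. If $c_i=r$, then its term in~\eqref{eq:rho} is a function of $x^r_{Y_i}$ alone. If $r$ does not occur in $\mathbf c$, then its term is constant. Grouping the terms by $i$, and adding the constant terms to the first group, we obtain $\rho_Y^r=f_{Y,1}+\dots+f_{Y,k}$, where $f_{Y,i}$ is a function of $x^r_{Y_i}$ with values in $[0,1]$. The mean of $\rho^r_Y$ over $x^r$ is $\rho_Y^{r-1}\ge d-r\eps$.

By Lemma~\ref{lem:selection}, with positive probability over $x^r$ some $M\in\binom Im$ satisfies~\eqref{eq:invariant}. By Fubini's theorem, the same is true with positive probability over $x^1,\dots,x^r$. Since $\binom Im$ is finite, one of its members is as required.
\end{proof}

Let $n\ge k$, and apply the claim with $r=s$ and $m=R_k(n,2^{s^k})$. By the choice of $\eps$, with positive probability
\begin{equation}\label{eq:large}
|\cT_Y|\ge d\,(s)_k\qquad\text{for all }Y\in\tbinom Mk.
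\end{equation}
For each of the finitely many maps $\varphi\colon\binom M{k-1}\to[s]$, consider the $k$-graph on $M$ given by
\[
H_\varphi=\bigl\{Y\in\tbinom Mk:(\varphi(Y_1),\dots,\varphi(Y_k))\in\cT_Y\bigr\}.
\]
The points $x_S^{\varphi(S)}$ are independent with distributions $\nu_S$, and $H_\varphi$ is contained in the $k$-graph that they determine on $M$ as in Definition~\ref{def:reduced}. Hence $H_\varphi$ is almost surely $\cF$-free. Fix an outcome in which~\eqref{eq:large} holds and every $H_\varphi$ is $\cF$-free.

By Ramsey's theorem, $\cT_Y$ takes a single value $\cT^{(n)}$ on the $k$-subsets of some $n$-set $M'\subseteq M$. No $F\in\cF$ with at most $n$ vertices is $([s],\cT^{(n)})$-colorable. Otherwise we could place $V(F)$ inside $M'$ in the witnessing order and extend the witnessing coloring arbitrarily to a map $\varphi$, which would give $F\subseteq H_\varphi$.

Finally, some $\cT\subseteq[s]^k$ equals $\cT^{(n)}$ for infinitely many $n$. The palette $([s],\cT)$ avoids $\cF$, and $|\cT|\ge d\,(s)_k$ by~\eqref{eq:large}.
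\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:lower} gives $\pi_{k-2}(\cF)\ge\pi_k^{\pal}(\cF)$. If $d$ is feasible, then Theorem~\ref{thm:upper} gives $\pi_k^{\pal}(\cF)\ge d\,(s)_k/s^k$ for all $s\ge k$. Letting $s\to\infty$ and taking the supremum over $d$ yields the opposite inequality.
\end{proof}

\subsection{Additive selection lemma}\label{sec:selection}

The idea is to find thresholds $b_1,\dots,b_k$ with sum at least $\alpha-\eps$ that one variable $x_S$ can meet. Ramsey's theorem then lets all the other variables meet the same thresholds.

\begin{proof}[Proof of Lemma~\ref{lem:selection}]
Let $q=\lceil3k/\eps\rceil$, $t=qm$ and $Q=\{0,1/q,2/q,\dots,1\}$. For $M\in\binom Im$, $S\in\binom M{k-1}$ and $b\in Q^k$, let $\cE(M,S,b)$ be the event that
\[
f_{Y,i}\ge b_i\qquad\text{for all }Y\in\tbinom Mk\text{ and }i\in[k]\text{ with }Y_i=S.
\]
This event depends only on $x_S$. By the \emph{position} of $S$ in $M$ we mean the set of ranks that the elements of $S$ have in $M$.

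Apply Ramsey's theorem once to $k$-sets and once to $m$-sets. If $N$ is large in terms of $k$, $m$ and $q$, we obtain a set $L\subseteq I$ of size $kt+k-1$ with the following properties.
\begin{enumerate}
\item\label{it:mean} There is $a\in Q^k$ with $a_i\le\E f_{Y,i}<a_i+1/q$ for all $Y\in\binom Lk$ and $i\in[k]$.
\item\label{it:position} For $M\in\binom Lm$, whether $\cE(M,S,b)$ has positive probability depends only on $b$ and on the position of $S$ in $M$.
\end{enumerate}

Let $S^*\subset L$ be the $(k-1)$-set whose elements separate the rest of $L$ into $k$ blocks $L_1<\dots<L_k$ of size $t$. For $z\in L_i$, put $h_z=f_{S^*\cup\{z\},i}$, which is a function of $x_{S^*}$. By~\ref{it:mean},
\[
\E\sum_{z\in L\setminus S^*}h_z\ge t\sum_{i=1}^ka_i\ge t(\alpha-k/q),
\]
so $\sum_zh_z\ge t(\alpha-k/q)$ with positive probability. Consider an outcome in which this holds. Let $W_i$ consist of $m$ elements of $L_i$ with the largest values of $h_z$, and let $b_i$ be the least of these $m$ values, rounded down to $Q$. Then
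\[
\sum_{z\in L_i}h_z\le m+t(b_i+1/q)=t(b_i+2/q).
\]
Summing over $i$ gives
\begin{equation}\label{eq:thresholds}
b_1+\dots+b_k\ge\alpha-3k/q\ge\alpha-\eps.
\end{equation}

There are only finitely many possibilities for $(b,W_1,\dots,W_k)$. We can therefore fix one that satisfies~\eqref{eq:thresholds} and for which, with positive probability, $h_z\ge b_i$ for all $i\in[k]$ and $z\in W_i$. Then $\cE(M,S^*,b)$ has positive probability for every $m$-set $M$ with $S^*\subset M\subseteq S^*\cup W_1\cup\dots\cup W_k$. Since each $W_i$ has $m$ elements, $S^*$ takes every possible position in such sets $M$.

Now fix any $M\in\binom Lm$. By~\ref{it:position}, each of the events $\cE(M,S,b)$ with $S\in\binom M{k-1}$ has positive probability. They are independent, so with positive probability they all occur. In that case $f_Y\ge b_1+\dots+b_k\ge\alpha-\eps$ for every $Y\in\binom Mk$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
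\section{Exchangeable random hypergraphs}\label{sec:exchangeable}

It remains to prove Lemma~\ref{lem:reduction}. Throughout this section, $d$ is feasible for $\cF$.

\subsection{Sampling and passing to a limit}

Take $\cF$-free $(d,\mu_j,k-2)$-dense $k$-graphs $H_j$ with $\mu_j\to0$ and $|V(H_j)|\to\infty$. For each $j$, sample vertices $v_i\in V(H_j)$, $i\in\Z$, uniformly and independently. Let $G_j$ be the random $k$-graph on $\Z$ whose edges are the $k$-sets $e$ with $\{v_i:i\in e\}\in E(H_j)$.

A \emph{cylinder} is a set of $k$-graphs on $\Z$ obtained by prescribing, for finitely many $k$-sets, whether or not they are edges. There are countably many cylinders, so after passing to a subsequence we may assume that $\Prb(G_j\in C)$ converges for each cylinder $C$. By Kolmogorov's extension theorem, there is a random $k$-graph $G$ on $\Z$ with $\Prb(G\in C)=\lim_j\Prb(G_j\in C)$ for all $C$. It has two basic properties.
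\begin{enumerate}[label={\upshape(G\arabic*)}]
\item\label{G1} For every injection $\sigma\colon\Z\to\Z$, the $k$-graph $\{e:\sigma(e)\in G\}$ has the same distribution as $G$.
\item\label{G2} If $F$ is a fixed copy of a member of $\cF$ with $V(F)\subset\Z$, then $\Prb(F\subseteq G)=0$.
\end{enumerate}
Indeed,~\ref{G1} holds for every $G_j$. For~\ref{G2}, note that $F\subseteq G_j$ forces two of the samples $v_i$ with $i\in V(F)$ to coincide, and the probability of this tends to $0$.

\subsection{Conditional independence}

We use the non-positive integers $\Z_{\le0}$ as reference vertices. For $A\subset\N$ with $|A|\le k$, let
\[
X_A=\bigl(\one_{\{e\in G\}}:e\in\tbinom{\Z}{k},\ e\cap\N=A\bigr)
\]
be the link of $A$ in $\Z_{\le0}$. If $|A|=k$, then $X_A$ records whether $A$ is an edge. If $|A|=k-1$, then it records the neighborhood of $A$ among the reference vertices.

\begin{lemma}\label{lem:independence}
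Let $A\subset\N$ with $1\le|A|\le k$. Let $\cB$ be the $\sigma$-algebra generated by the $X_B$ with $B\subsetneq A$, and let $\cB'\supseteq\cB$ be the one generated by the $X_B$ with $B\not\supseteq A$. Then $X_A$ has the same conditional distribution given $\cB'$ as given $\cB$.
\end{lemma}

\begin{proof}
Let $\xi$ be a function of finitely many entries of $X_A$. It suffices to show that $\E[\xi\mid\cB']=\E[\xi\mid\cB]$ almost surely. Choose a finite set $W$ with $A\subseteq W\subset A\cup\Z_{\le0}$ that contains all the $k$-sets on which $\xi$ depends. Let $\sigma\colon\Z\to A\cup\Z_{\le0}$ be a bijection fixing $W$ pointwise. By~\ref{G1}, the pairs
\[
\bigl(\xi,\ (\one_{\{e\in G\}})_{e\not\supseteq A}\bigr)
\qquad\text{and}\qquad
\bigl(\xi,\ (\one_{\{\sigma(e)\in G\}})_{e\not\supseteq A}\bigr)
\]
have the same distribution, where $e$ ranges over the $k$-subsets of $\Z$ not containing $A$. The first array generates $\cB'$. The second generates $\cB$, because $\sigma(e)$ ranges over the $k$-subsets of $A\cup\Z_{\le0}$ not containing $A$. Hence $\E[\xi\mid\cB']$ and $\E[\xi\mid\cB]$ have the same $L^2$-norm. The latter is an orthogonal projection of the former, so they are equal.
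\end{proof}

Put $Z=(X_B)_{|B|\le k-2}$ and $X=(X_S)_{|S|=k-1}$.

\begin{corollary}\label{cor:independence}
The following statements hold.
\begin{enumerate}
\item\label{it:faces} Given $Z$, the variables $X_S$ with $S\in\binom{\N}{k-1}$ are independent.
\item\label{it:edges} Given $(Z,X)$, the events $\{Y\in G\}$ with $Y\in\binom{\N}{k}$ are independent. Moreover, there are measurable functions $g_Y$ with values in $[0,1]$ such that
\[
\Prb(Y\in G\mid Z,X)=g_Y(Z,X_{Y_1},\dots,X_{Y_k}).
\]
\end{enumerate}
\end{corollary}

\begin{proof}
Let $|A|\in\{k-1,k\}$. Consider the $\sigma$-algebra generated by all $X_B$ with $|B|<|A|$, and the larger one generated by all $X_B$ with $|B|\le|A|$ and $B\ne A$. Both lie between $\cB$ and $\cB'$, so by Lemma~\ref{lem:independence} they give $X_A$ the same conditional distribution, and this distribution is $\cB$-measurable. Thus, given the links of all smaller sets, $X_A$ is independent of the collection of the other links of $|A|$-sets, and its distribution depends only on the $X_B$ with $B\subsetneq A$. Taking $|A|=k-1$ gives~\ref{it:faces}, and taking $|A|=k$ gives~\ref{it:edges}.
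\end{proof}

\subsection{Conditional edge densities}

The next lemma is the only place in this section where~\eqref{eq:dense} is used. For a finite set $M\subset\N$, let $\delta_M(G)$ be the proportion of the $k$-subsets of $M$ that are edges of $G$. The averaging over $M$ is needed only for $k=3$, where~\eqref{eq:dense} controls the edges inside one set rather than those across three sets.

\begin{lemma}\label{lem:density}
If $M\subset\N$ has size $m\ge k$, then $\E[\delta_M(G)\mid Z]\ge d-3/m$ almost surely.
\end{lemma}

\begin{proof}
Every event determined by $Z$ can be approximated in probability by finite disjoint unions of cylinders that involve only $k$-sets with at most $k-2$ positive elements. It therefore suffices to prove, for each such cylinder $C$, that
\begin{equation}\label{eq:goal}
\E\bigl[(\delta_M(G_j)-d+3/m)\,\one_{\{G_j\in C\}}\bigr]\ge-o(1)\qquad\text{as }j\to\infty.
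\end{equation}
Write $V=V(H_j)$, $n=|V|$ and $\mu=\mu_j$. In both cases below we fix most of the samples $v_i$ and average~\eqref{eq:dense} over a random $J$. The bounds obtained do not depend on the fixed samples.

\smallskip
\noindent\textbf{Case 1: $k\ge4$.}
Let $Y\in\binom Mk$, and fix all $v_i$ with $i\notin Y$. Each $k$-set involved in $C$ meets $Y$ in at most $k-2$ elements. Hence there are sets $U_B\subseteq V^B$ such that $G_j\in C$ if and only if $(v_i)_{i\in Y}$ lies in
\[
U=\bigl\{w\in V^Y:(w_i)_{i\in B}\in U_B\text{ for all }B\in\tbinom Y{k-2}\bigr\}.
\]
Give each vertex of $V$ a label from $Y$, uniformly and independently. Call a tuple $(w_i)$ \emph{proper} if each $w_i$ has label $i$. Let $J$ be the $(k-2)$-graph whose edges are the underlying sets of the proper tuples in the sets $U_B$.

As $k-2\ge2$, any two vertices of a member of $\cK_k(J)$ lie in a common edge of $J$, and so have different labels. The members of $\cK_k(J)$ therefore correspond bijectively to the proper tuples in $U$. A tuple in $V^Y$ with distinct entries is proper with probability $k^{-k}$, and at most $k^2n^{k-1}$ tuples have a repeated entry. Taking the expectation of~\eqref{eq:dense} over the labels and multiplying by $k^k/n^k$, we get
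\[
\E\bigl[(\one_{\{Y\in G_j\}}-d)\,\one_{\{G_j\in C\}}\bigr]\ge-k^k\mu-k^2/n.
\]
Averaging over the fixed samples and over $Y$ gives~\eqref{eq:goal}.

\smallskip
\noindent\textbf{Case 2: $k=3$.}
Fix all $v_i$ with $i\notin M$. Each triple involved in $C$ meets $M$ at most once, so there are sets $U_i\subseteq V$ such that $G_j\in C$ if and only if $v_i\in U_i$ for all $i\in M$. Put $t=\min_{i\in M}|U_i|$, so that $\Prb(G_j\in C)\le t/n$. If $t\le\mu^{1/3}n$, then the expectation in~\eqref{eq:goal}, given the fixed samples, is at least $-\mu^{1/3}$. Assume that $t>\mu^{1/3}n$, and let $\theta=\E[\delta_M(G_j)\mid G_j\in C]$.

Let $u$ be the distribution on $V$ obtained by choosing first $i\in M$ and then $w\in U_i$ uniformly. Note that $u(w)\le1/t$ for all $w$. Let $p$ be the probability that three independent samples from $u$ form an edge of $H_j$. Their three indices are distinct with probability at least $1-3/m$, and given this they form an edge with probability $\theta$. Hence
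\[
p\le\theta+3/m.
\]
On the other hand, let $J$ contain each $w\in V$ independently with probability $t\,u(w)$. The expectation of~\eqref{eq:dense} reads $t^3(p-dp')/6\ge-\mu n^3$, where $p'\ge1-3/t$ is the probability that the three samples are distinct. Hence
\[
p\ge d-3/t-6\mu n^3/t^3.
\]
It follows that the expectation in~\eqref{eq:goal}, given the fixed samples, is
\[
(\theta-d+3/m)\,\Prb(G_j\in C)\ge-\Bigl(\frac3t+\frac{6\mu n^3}{t^3}\Bigr)\frac tn\ge-\frac3n-6\mu^{1/3}.
\]
Averaging over the fixed samples gives~\eqref{eq:goal}.
\end{proof}

\subsection{Reduction lemma}

We obtain the reduced $k$-graph by fixing a typical value of $Z$.

\begin{proof}[Proof of Lemma~\ref{lem:reduction}]
For each value $z$ of $Z$, define a measurable reduced $k$-graph $\cA^z$ as follows. Let $\Omega_S$ be the space of $0/1$ sequences in which $X_S$ takes its values, let $\nu_S^z$ be the regular conditional distribution of $X_S$ given $Z=z$, and put
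\[
\cA^z_Y=\bigl\{(x_{Y_1},\dots,x_{Y_k}):g_Y(z,x_{Y_1},\dots,x_{Y_k})>0\bigr\}.
\]
By Corollary~\ref{cor:independence}\ref{it:faces}, for almost every $z$ the conditional distribution of $X$ is $\prod_S\nu^z_S$.

Let $F$ be a copy of a member of $\cF$ with $V(F)\subset\N$. By~\ref{G2} and Corollary~\ref{cor:independence}\ref{it:edges},
\[
0=\Prb(F\subseteq G)=\E\prod_{Y\in E(F)}g_Y(Z,X_{Y_1},\dots,X_{Y_k}).
\]
The product is positive exactly when $F\subseteq\cA^Z(X)$, so this event has probability $0$. There are only countably many finite $k$-graphs with vertices in $\N$. Hence $\cA^Z(X)$ is almost surely $\cF$-free, and so $\cA^z$ avoids $\cF$ for almost every $z$.

Since $g_Y\le1$, the measure of $\cA_Y^z$ is at least $\Prb(Y\in G\mid Z=z)$ for almost every $z$. By Lemma~\ref{lem:density}, applied to the countably many finite sets $M$, we can therefore fix $z$ such that $\cA^z$ avoids $\cF$ and every finite $M\subset\N$ with $|M|\ge k$ contains a $k$-set whose constituent has measure at least $d-3/|M|$.

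Call a $k$-set \emph{good} if its constituent has measure at least $d-\eps$. Every infinite subset of $\N$ contains a good $k$-set. By the infinite Ramsey theorem, there is an infinite set all of whose $k$-subsets are good. Restricting $\cA^z$ to this set and relabeling it by $\N$ in increasing order completes the proof.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Concluding remarks}\label{sec:remarks}

Theorem~\ref{thm:upper} shows that palettes with $s$ colors approximate $\pi_{k-2}(\cF)$ to within $\binom k2/s$, whatever the family $\cF$. This is not a strengthening of Theorem~\ref{thm:main}, from which it can be recovered by sampling $s$ colors from a nearly optimal palette. It is simply the form that suits an induction on colors.

The case $s=k$ already contains a known theorem. If $\pi_{k-2}(\cF)>0$, then it provides a palette that avoids $\cF$ and has a tuple of $k$ distinct colors. Together with Lemma~\ref{lem:lower}, this shows that $\pi_{k-2}(\cF)>0$ if and only if the palette $([k],\{(1,\dots,k)\})$ avoids $\cF$, in which case $\pi_{k-2}(\cF)\ge k^{-k}$. We thus also obtain, without regularity, the characterization of vanishing density and the jump found by Reiher, R\"odl and Schacht~\cite{RRS-vanishing}.

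Passing to a limit has one cost. Given $F$ and $d>\pi_{k-2}(\{F\})$, our proof yields no explicit $\mu$ and $n_0$ for which all $(d,\mu,k-2)$-dense $k$-graphs on at least $n_0$ vertices contain $F$. Theorem~\ref{thm:main} itself makes no assertion about these constants.

\end{document}
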